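\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathsf n}
\newcommand{\mm}{\mathsf m}
\newcommand{\ee}{\mathsf e}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Superpositions of Aharonov-Bohm fields]{Sharp dispersive estimates for the Dirac equation in a superposition of Aharonov-Bohm fields}
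\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the local smoothing estimates of the planar Dirac equation, with or without mass, when the magnetic field is an arbitrary compactly supported signed measure. For finitely many solenoids in any position, with normalized fluxes of sum $\Phi$, the endpoint estimate holds if and only if $|\Phi|\le1/2$ or $\Phi$ is half an odd integer. We deduce Strichartz estimates for several solenoids in the massless case.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac Hamiltonian of mass $m\in\R$ in a planar magnetic potential $A$ is
\[
\D^m=\D+m\sigma_3,\qquad \D=\D_0-\sigma\cdot A,\qquad \D_0=-i\sigma\cdot\nabla,
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\sigma=(\sigma_1,\sigma_2)$. An Aharonov-Bohm solenoid of flux $\alpha$ corresponds to $A=\alpha k$, with $k(x)=x^\perp/|x|^2$ and $x^\perp=(-x_2,x_1)$. We consider arbitrary superpositions
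\[
A(x)=\int k(x-y)\,d\mu(y),
\]
where $\mu$ is a finite real Borel measure with compact support. The magnetic field is $2\pi\mu$, and the atoms of $\mu$ are solenoids. A singular gauge transformation changes an atom by any integer, so we assume throughout that
\[
\alpha_*:=\max_a|\mu(\{a\})|<1 .
\]
The total flux is $\Phi=\mu(\R^2)$. We study the Cauchy problem
\begin{equation}\label{eq}
i\partial_tu=\D^mu,\qquad u(0)=f\in L^2(\R^2;\mathbb C^2).
\end{equation}

For one solenoid and $m=0$, local smoothing estimates for \eqref{eq} were first studied by Cacciafesta and Fanelli \cite{CF}. Strichartz estimates for one solenoid were then proved with angular averaging in \cite{CYZ,CDS}, and without it in \cite{CDYZ,CDYZm}. All these works separate variables. For several solenoids, the results known to us concern the scalar operator $(-i\nabla-A)^2$ with Friedrichs domain: high energy bounds \cite{Yang}, low energy expansions \cite{CDY}, and smoothing and Strichartz estimates for the Schr\"odinger flow \cite{YZ}. Both \cite{Yang} and \cite{YZ} assume that no three solenoids are collinear. For Dirac operators, large short range potentials are treated in \cite{EGG}, and Kova\v r\'\i k \cite{Kov} found the threshold behavior for regular magnetic fields. The exponents $\kappa$ and $1-\kappa$ in \eqref{b} below have their counterparts in his expansions.

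To fix a self-adjoint realization we follow Erd\H os and Vougalter \cite{EV}. Let $h(x)=\int\log|x-y|\,d\mu(y)$, so that $A=\nabla^\perp h$, and set
\begin{equation}\label{def}
\D f=e^{\sigma_3h}\D_0(e^{\sigma_3h}f)
=-2i\begin{pmatrix}e^{h}\,\partial(e^{-h}f_2)\\ e^{-h}\,\bar\partial(e^{h}f_1)\end{pmatrix}
\end{equation}
on $\Dom\D=\{f\in L^2:\D f\in L^2\}$. Here $\partial,\bar\partial$ are distributional derivatives in $z=x_1+ix_2$. For $\mu=\alpha\delta_0$ with $-1/2<\alpha\le1/2$ this is, up to sign and gauge, the distinguished extension of \cite{CDYZ}. We call a flux \emph{normalized} if $|\alpha|\le1/2$. The values $1/2<|\alpha|<1$ give the other scale invariant extension.

We write $B(x,R)$ for a disc, $B_R=B(0,R)$, $\|\cdot\|$ for the $L^2(\R^2)$ norm and $\|\mu\|$ for the total variation. Let $P$ be the projection onto $(\ker\D)^\perp$, and let
\[
\V=|\D|(\D^2+m^2)^{-1/2}P
\]
be the group velocity; thus $\V=P$ if $m=0$. Finally, if $|\Phi|=n+\kappa$ with $n\in\Z$ and $0\le\kappa<1$, put
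\begin{equation}\label{b}
b(\Phi)=\kappa\quad\text{if }n=0,\qquad b(\Phi)=\max\{\kappa,1-\kappa\}\quad\text{if }n\ge1 .
\end{equation}
Estimates containing unbounded functions of $\D$ are meant for data with compact spectrum in $\R\setminus\{0\}$, and extend by density.

\begin{theorem}\label{main}
Let $m\in\R$ and let $u$ solve \eqref{eq}. All constants are independent of $f$.
\begin{enumerate}
\item[(i)] For every $\mu$,
\[
\sup_{x,R}R^{-1/2}\big\|\one_{[1/R,\infty)}(|\D|)\V^{1/2}u\big\|_{L^2_tL^2(B(x,R))}\le C\|f\|.
\]
\item[(ii)] The endpoint estimate
\begin{equation}\label{end}
\sup_{x,R}R^{-1/2}\big\|\V^{1/2}u\big\|_{L^2_tL^2(B(x,R))}\le C\|f\|
\end{equation}
holds if and only if
\begin{equation}\label{flux}
|\Phi|\le\tfrac12\quad\text{or}\quad\Phi\in\tfrac12+\Z,
\end{equation}
and, for some $C_0$ and both signs,
\begin{equation}\label{wt}
\frac1r\int_{B(x,r)}e^{\pm2h}\le\frac{C_0}R\int_{B(x,R)}e^{\pm2h}\qquad(x\in\R^2,\ 0<r\le R\le1).
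\end{equation}
Condition \eqref{wt} is true if $\alpha_*<1/2$ and false if $\alpha_*>1/2$.
\item[(iii)] For $\gamma>0$, the estimate
\begin{equation}\label{pow}
\big\||x|^{-\gamma}|\D|^{1/2-\gamma}\V^{1/2}u\big\|_{L^2_tL^2_x}\le C\|f\|
\end{equation}
holds if and only if
\[
\tfrac12<\gamma<1-\max\{|\Phi|,|\mu(\{0\})|\}.
\]
\end{enumerate}
\end{theorem}

Note that \eqref{flux} means $b(\Phi)\le1/2$. For solenoids in a regular background, the second condition is also explicit.

\begin{corollary}\label{cor}
Let $\mu=\sum_{j=1}^N\alpha_j\delta_{a_j}+\beta_0\,dx$, with distinct points $a_j$ and a compactly supported $\beta_0\in L^p$, $p>1$. Then \eqref{end} holds if and only if all $|\alpha_j|\le1/2$ and $\Phi$ satisfies \eqref{flux}.
\end{corollary}

\begin{remark}
Thus \eqref{end} holds for one solenoid of flux $1/3$ and fails for two, although there are no zero modes. It holds for three solenoids of flux $1/2$ and fails for two or four. The positions play no role.
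\end{remark}

\begin{remark}
For one normalized solenoid and $m=0$, \eqref{end} with $x=0$ is the endpoint estimate of \cite[Theorem 1.1]{CF}. The range in (iii) is then $1/2<\gamma<1-|\alpha|$. This corrects the range $1/2<\gamma<1+\dist(\alpha,\Z)$ asserted in \cite[Corollary 1.2]{CF}. The discrepancy comes from the angular mode with $-1<l+\alpha<0$. There the pair $J_{|l+\alpha|},J_{|l+1+\alpha|}$ used in \cite{CF} does not solve the radial system, since one of the two orders has to be negative.
\end{remark}

As an application we extend the massless Strichartz estimates of \cite{CDYZ} to any number of solenoids.

\begin{theorem}\label{stri}
Let $\mu=\sum_{j=1}^N\alpha_j\delta_{a_j}$ and $\beta=\max\{\alpha_*,b(\Phi)\}$. Let $2<p,q<\infty$ satisfy $2/p+1/q\le1/2$, and put $s=1-1/p-2/q$. Then
\begin{equation}\label{str}
\|e^{-it\D}Pf\|_{L^p_tL^q_x}\le C\||\D|^sf\|
\end{equation}
is true if $\beta q<2$ and false if $\beta q>2$.
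\end{theorem}

\begin{remark}
For three solenoids of flux $1/3$, every estimate \eqref{str} fails. We do not decide the case $\beta q=2$, and we do not treat measures with unbounded support. Our constants come from compactness and are not explicit.
\end{remark}

The proof of Theorem \ref{main} has two main steps. A Morawetz inequality, of the kind used in \cite{PV,FV}, bounds a solution by its mass within a few wavelengths of $\mu$. A WKB test function, built from the field smoothed slightly below the Fresnel scale, then shows that a quasimode cannot focus at a point. These estimates depend on the field essentially through $\|\mu\|$ alone. They are combined by contradiction, in the spirit of the arguments of Burq \cite{Burq} and, for several inverse square poles, Duyckaerts \cite{Duy}. Below the wavelength, everything is decided by the solutions of $\D\psi=0$.

\section{The setup: zero modes and estimates at fixed frequency}

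Fix a smooth nonincreasing $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_L(x)=\chi(|x|/L)$. Polar coordinates are $(r,\phi)$. We use the following elementary facts.

For smooth $\zeta$ we have $[\D,\zeta]=-i\sigma\cdot\nabla\zeta$. Adding a constant to $h$ does not change $\D$, so our class of operators is invariant under translations and dilations, and these preserve $\|\mu\|$, $\Phi$ and $\alpha_*$. Also $\sigma_3\D=-\D\sigma_3$, and the map $f\mapsto\sigma_1\bar f$ turns $(\D,\mu)$ into $(-\D,-\mu)$. If $\theta>\alpha_*$, then by compactness $|\mu|(B(x,r))\le\theta$ for all $x$, once $r$ is small. Outside a disc centered at $0$ and containing $\supp\mu$,
\begin{equation}\label{ext}
h=\Phi\log r+O(r^{-1}),\qquad A=\Phi k+\nabla\Theta,
\end{equation}
where $\Theta=\operatorname{Im}\int\log(1-y/z)\,d\mu(y)$ is smooth. Away from $\supp\mu$ we have $\D^2=(-i\nabla-A)^2$.

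\subsection{Local regularity and self-adjointness}

\begin{lemma}\label{reg}
Suppose $|\mu|(B_2)\le\theta<1$ and $f,\D f\in L^2(B_2)$.
\begin{enumerate}
\item We have $\D f=(\D_0-\sigma\cdot A)f$ in $B_2$. For $q<2/\theta$ and $p<2/(1+\theta)$,
\[
\|f\|_{L^q(B_1)}+\|f\|_{W^{1,p}(B_1)}\lesssim\|f\|_{L^2(B_2)}+\|\D f\|_{L^2(B_2)}.
\]
\item Suppose also that $\theta\le4/7$, that $\D f=\lambda f$ with $|\lambda|\le1$, and that \eqref{wt} holds for $x=0$, $R=1$. Then $\int_{B_r}|f|^2\lesssim r\int_{B_2}|f|^2$ for $r\le2$.
\end{enumerate}
The constants depend only on $\theta,p,q,C_0$ and $\|\mu\|$.
\end{lemma}

\begin{proof}
Write $F\in L^{[a]}$ if $F$ is controlled in $L^s_\loc(B_2)$ whenever $1/s>a$. Let $\theta_\pm=\mu_\pm(B_2)$, and normalize the constant in $h$ by
\begin{equation}\label{norm}
h(x)=\int\log\frac{|x-y|}{\langle y\rangle}\,d\mu(y).
\end{equation}
On compact subsets of $B_2$, Jensen's inequality bounds $e^{\mp h}$ by a multiple of the $\mu_\pm$-average of $|x-y|^{-\theta_\pm}$ over $y\in B_2$ (by a constant if $\theta_\pm=0$). Hence
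\begin{equation}\label{jen}
e^{\mp h}\in L^{[\theta_\pm/2]},\qquad\nabla h\in L^{[1/2]}.
\end{equation}
If $F\in L^1_\loc$ and $\bar\partial F\in L^{[a]}$ with $a<1$, the Calder\'on--Zygmund and Sobolev inequalities give $\nabla F\in L^{[a]}$ and $F\in L^{[(a-1/2)_+]}$. If $a<1/2$, then $F$ is locally bounded.

(1) For $F=e^hf_1$, \eqref{def} and \eqref{jen} give
\begin{equation}\label{F}
\nabla F\in L^{[(1+\theta_-)/2]},\qquad F\in L^{[\theta_-/2]}.
\end{equation}
Since $\nabla e^{-h}\in L^{[(1+\theta_+)/2]}$ and $\theta<1$, the product rule applies to $f_1=e^{-h}F$. It gives $f_1\in L^{[\theta/2]}$, $\nabla f_1\in L^{[(1+\theta)/2]}$, and the formula for $(\D f)_2$. The other component is symmetric.

(2) By symmetry assume $\theta_-\le2/7$. Then $f,e^{-h}\in L^{[2/7]}$ and $e^h\in L^{[1/7]}$. So $\bar\partial(e^hf_1)=\frac{i\lambda}2e^hf_2\in L^{[3/7]}$, which shows $|f_1|\lesssim e^{-h}$ on $B_1$. Likewise $\partial(e^{-h}f_2)\in L^{[4/7]}$, so $f_2\in L^{[3/14]}\subset L^4(B_1)$. Use \eqref{wt} for $f_1$ and H\"older's inequality for $f_2$.
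\end{proof}

Let $f,g\in\Dom\D$. By \eqref{F} on small discs and its analogue for $e^{-h}g_2$, the product $f_1\bar g_2=(e^hf_1)(e^{-h}\bar g_2)$ lies in $W^{1,1}_\loc$, and
\[
-2i\bar\partial(f_1\bar g_2)=(\D f)_2\,\bar g_2-f_1\overline{(\D g)_1}.
\]
Both $f_1\bar g_2$ and the right side are integrable, so $\D$ is symmetric. Testing against the dense subspace $e^{-\sigma_3h}C_c^\infty$ gives $\D^*\subset\D$. Thus $\D$ is self-adjoint.

We also record how $h$ looks at small scales. Fix $a\in\R^2$, and let $h_L$ be $h(a+L\,\cdot)$ normalized as in \eqref{norm}. By dominated convergence and \eqref{jen}, as $L\to0$,
\begin{equation}\label{blow}
h_L\to\mu(\{a\})\log|x|\ \text{ in }L^1_\loc,\qquad\int_{B_2}e^{\pm2h_L}=O(1).
\end{equation}

\begin{lemma}\label{wtlem}
Condition \eqref{wt} implies $\alpha_*\le1/2$, and it follows from $\alpha_*<1/2$. It is unchanged if $R\le1$ is replaced by $R\le R_0$, for any $R_0>0$.
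\end{lemma}

\begin{proof}
The last statement holds because the integrals increase with the radius. If \eqref{wt} holds, then \eqref{blow} and Fatou's lemma give $\int_{B_r}|x|^{-2\alpha_*}\lesssim r$ for $r\le1$, so $\alpha_*\le1/2$. If $\alpha_*<1/2$, rescale a small disc to $B_1$. By \eqref{jen}, $e^{\pm2h}$ is bounded in $L^2(B_1)$. The Cauchy--Schwarz inequality then gives $\int_{B_r}e^{\pm2h}\lesssim r$ and $\int_{B_1}e^{\pm2h}\gtrsim1$.
\end{proof}

\subsection{Zero modes and low frequencies}

In this subsection $\Phi=n+\kappa\ge0$ and $\supp\mu\subset B_{1/2}$. If $\D f=0$, then $e^hf_1$ and $e^{-h}\bar f_2$ are entire. So \eqref{ext} gives the Aharonov--Casher formula \cite{AC,EV}
\begin{equation}\label{ker}
\ker\D=\operatorname{span}\{\zeta_j:0\le j<\Phi-1\},\qquad\zeta_j=(z^je^{-h},0).
\end{equation}

\begin{lemma}\label{hardy}
Let $f\in\Dom\D$ have compact support and let $s\in\R$. If $\Phi-s\notin\Z$, there is a polynomial $Q(z)$ of degree less than $\Phi-s$ (so $Q=0$ if $\Phi<s$) such that
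\[
\|\jx^{s-1}(f_1-Qe^{-h})\|\lesssim\|\jx^s\D f\|.
\]
If $0<\Phi+s\notin\Z$, then $\|\jx^{s-1}f_2\|\lesssim\|\jx^s\D f\|$.
\end{lemma}

\begin{proof}
First let $s=0$ and let $\Phi\notin\Z$ have either sign. Consider the Hilbert space $\mathcal H=\{f:\jx^{-1}f,\ \D f\in L^2\}$. If $f\in\mathcal H$ is supported in $r\ge1$, then
\[
\|\D f\|=\|(-i\nabla-A)f\|\ge\dist(\Phi,\Z)\,\|f/r\|.
\]
This is the Laptev--Weidl inequality \cite{LW}; it follows by expanding $e^{-i\Theta}f$ in a Fourier series. Hence $\|\jx^{-1}f\|\lesssim\|\D f\|+\|f\|_{L^2(B_2)}$ on $\mathcal H$. The map $\mathcal H\to L^2(B_2)$ is compact by Lemma \ref{reg}. Therefore $\D:\mathcal H\to L^2$ has closed range, and $\|\D f\|$ controls the distance from $f$ to the null space. That space consists of the pairs $(Qe^{-h},\bar Q'e^h)$, where $Q,Q'$ are polynomials with $\deg Q<\Phi$ and $\deg Q'<-\Phi$.

For general $s$, take a smooth probability measure $\mu_0$ in $B_{1/2}$. Its potential is $h_0=\log\jx+O(1)$. Apply the above to $(e^{sh_0}f_1,0)$ with the measure $\mu-s\mu_0$, and to $(0,e^{sh_0}f_2)$ with the measure $\mu+s\mu_0$.
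\end{proof}

\begin{proposition}\label{low}
Let $b=b(\Phi)$ if $\Phi\notin\Z$, and let $b\in(0,1)$ be arbitrary if $\Phi=0$. If $\psi=L\D\psi'$, then for $1\le R\le L$
\[
\|\psi\|_{L^2(B_R)}\lesssim(R/L)^{1-b}\,\big\||\psi'|+|\psi|+L|\D\psi|\big\|_{L^2(B_{2L})}.
\]
\end{proposition}

\begin{proof}
Normalize the last norm to be $1$ and put $f=\chi_L\psi$, so that $\|\D f\|\lesssim1/L$. If $\Phi=0$, apply Lemma \ref{hardy} with $s=b$. Otherwise take $s=0$, which gives
\[
f=c\,\zeta_n+Z+G,\qquad Z\in\ker\D,\qquad\|\jx^{-1}G\|\lesssim1/L .
\]
On $2L<r<4L$ we have $f=0$ and $e^{-h}\approx L^{-\Phi}$. Orthogonality of the monomials there yields $|c|\lesssim L^{\kappa-1}$. Hence
\[
\|c\,\zeta_n+G\|_{L^2(B_R)}\lesssim(R/L)^{1-\kappa}.
\]
If $n=0$, then $Z=0$ and we are done. If $n\ge1$, it remains to prove $\|Z\|\lesssim L^{-\kappa}+L^{\kappa-1}$.

All norms on $\ker\D$ are equivalent, and $|Z|\lesssim r^{-1-\kappa}\|Z\|$ for $r\ge1$. Since $\D(\chi_L\psi')\perp Z$,
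\[
|\langle f,Z\rangle|=L\,|\langle[\D,\chi_L]\psi',Z\rangle|\lesssim L^{-\kappa}\|Z\|.
\]
Next,
\[
\int_{B_{2L}}|G||Z|\lesssim L^{-1}\|\jx Z\|_{L^2(B_{2L})}\lesssim L^{-\kappa}\|Z\|.
\]
Finally, for $j<n$ and $r\ge1$, \eqref{ext} shows that the angular mean of $z^n\bar z^je^{-2h}$ is $O(r^{-2-2\kappa})$. So $|\int_{B_{2L}}c\,\zeta_n\cdot\bar Z|\lesssim L^{\kappa-1}\|Z\|$. These three bounds control $\int_{B_{2L}}|Z|^2\approx\|Z\|^2$ as required.
\end{proof}

The next lemma holds for every $\Phi\ge0$, including the integers.

\begin{lemma}\label{conc}
There is $\delta>0$ such that, for $0<\lambda\le\delta$, $L=\delta/\lambda$ and $u\in\Dom\D$,
\[
\|u\|_{L^2(B_L)}\lesssim\|u\|_{L^2(B_{2L}\setminus B_L)}+\lambda^{-1}\|(\D-\lambda)u\|.
\]
\end{lemma}

\begin{proof}
Put $f=\chi_Lu$ and $G=\lambda^{-1}(\D-\lambda)f$. Since $\operatorname{Re}\langle\D f,\sigma_3f\rangle=0$, we have $\|f\|^2\le2\|f_2\|^2+\|G\|\|f\|$. Lemma \ref{hardy}, with $0<s<1$ and $\Phi+s\notin\Z$, gives
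\[
\|f_2\|\le C_1L\|\D f\|\le C_1\delta(\|f\|+\|G\|).
\]
Choosing $\delta=1/(4C_1)$ we obtain $\|f\|\lesssim\|G\|$, which implies the claim.
\end{proof}

\subsection{Two estimates at frequency one}\label{unit}

Now $\mu$ is again arbitrary. Fix $\theta<1$ and $u\in\Dom\D$, and assume that
\begin{equation}\label{hyp}
|\mu|(B(x,6))\le\theta\quad\text{for all }x\in\supp u .
\end{equation}
Constants may depend on $\theta$ and $\|\mu\|$, but not otherwise on $\mu$. Put $g=(\D-1)u$ and
\begin{gather*}
\nn(x)=\|u\|_{L^2(B(x,4))},\qquad\ee(x)=\|g\|_{L^2(B(x,4))},\qquad\mm(x)=|\mu|(B(x,4)),\\
\|u\|_X^2=\sup_{x\in\R^2,\,R\ge1}\frac1R\int_{B(x,R)}|u|^2 .
\end{gather*}
Let $\rho\in C_c^\infty(B_1)$ be a radial probability density, and let $k_\ell=k*\ell^{-2}\rho(\cdot/\ell)$. By Newton's theorem,
\begin{equation}\label{newt}
|k-k_\ell|\le|x|^{-1}\one_{B_\ell}.
\end{equation}
For a smooth potential $\tilde A$, the phase $S(x,y)=\int_0^1\tilde A(y+t(x-y))\cdot(x-y)\,dt$ is antisymmetric and satisfies
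\begin{equation}\label{phase}
\nabla_xS=\tilde A(x)-(x-y)^\perp\int_0^1t\,\curl\tilde A(y+t(x-y))\,dt .
\end{equation}

We first replace $u$ by an approximate solution of an equation with smooth coefficients. Set $A'=k_1*\mu$ and $\Pi'=-i\nabla-A'$. Note that $|\curl A'|\lesssim\mm$.

\begin{lemma}\label{moll}
There is a smooth $w\in H^2$ such that, for every $x$,
\begin{gather*}
|w(x)|+|\Pi'w(x)|\lesssim\nn(x),\\
|(\Pi'^2-1)w(x)|+\|u-w\|_{L^2(B(x,1))}\lesssim(\mm\nn+\ee)(x).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a fundamental solution of $-\Delta-1$ multiplied by $\chi_{1/2}$. Then $(-\Delta-1)\Gamma=\delta_0-K$, with $K$ smooth and supported in $\overline B_1$. Let $S$ be the phase of $A'$, and define
\[
u_x(y)=e^{iS(x,y)}u(y),\qquad w(x)=(K*u_x)(x).
\]
By \eqref{phase}, for $|x-y|\le1$ the vector $\nabla_xS-A'(x)$ and its derivatives are $O(\mm(x))$. Differentiating under the integral gives the first estimate, the fact that $w\in H^2$, and
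\begin{equation}\label{w2}
(\Pi'^2-1)w(x)=\big((-\Delta-1)K*u_x\big)(x)+O(\mm\nn(x)).
\end{equation}

Fix $x_0$. For $x\in B(x_0,1)$ and $y\in B(x,1)$, \eqref{phase} and Lemma \ref{reg} give
\[
|(\D_0-1)u_x(y)|\lesssim F(y):=|g|+\big(|A-A'|+\mm(x_0)\big)|u| .
\]
By \eqref{newt}, $\|A-A'\|_{L^s(B(x_0,2))}\lesssim\mm(x_0)$ for every $s<2$. By \eqref{hyp} and Lemma \ref{reg}, $\|u\|_{L^q(B(x_0,2))}\lesssim(\nn+\ee)(x_0)$ for some $q>2$. Hence, for some $p>1$,
\[
\|F\|_{L^p(B(x_0,2))}\lesssim(\mm\nn+\ee)(x_0).
\]
Now use $-\Delta-1=(\D_0+1)(\D_0-1)$. The convolution in \eqref{w2} equals $((\D_0+1)K)*(\D_0-1)u_x$, so at $x=x_0$ it is $O(\|F\|_{L^1(B(x_0,1))})$. In the same way,
\[
u(x)-w(x)=\big(((\D_0+1)\Gamma)*(\D_0-1)u_x\big)(x)
\]
for almost every $x$; this is clear for smooth $u$ and extends to $W^{1,p}_\loc$ by density. Thus $|u-w|\lesssim(|\cdot|^{-1}\one_{B_1})*F$ on $B(x_0,1)$, and Young's inequality concludes the proof.
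\end{proof}

\begin{proposition}\label{mor}
We have
\[
\|u\|_X^2\lesssim\int\|u\|^2_{L^2(B(y,8))}\,d|\mu|(y)+\int(\nn\ee+\ee^2)\,dx .
\]
\end{proposition}

\begin{proof}
Let $R\ge1$, $M=(R^2+|x-x_0|^2)^{1/2}$, $\omega=R^2M^{-3}$ and $\nabla'=i\Pi'$. Pair $(\Pi'^2-1)w$ with $2\nabla M\cdot\nabla'w+(\Delta M)w$, and then with $\omega w$. Taking real parts and integrating by parts,
\begin{align*}
2\int\nabla^2M(\nabla'w,\overline{\nabla'w})-\frac12\int\Delta^2M\,|w|^2&=O(J),\\
\int\omega|\nabla'w|^2-\int\Big(\omega+\frac12\Delta\omega\Big)|w|^2&=O(J),
\end{align*}
where
\[
J=\int\big(|(\Pi'^2-1)w|+|\curl A'||w|\big)\big(|w|+|\nabla'w|\big)\lesssim\int(\mm\nn+\ee)\nn .
\]
We have $\nabla^2M\ge\omega$ and $|\Delta^2M|+|\Delta\omega|\lesssim R^{-2}\omega$. So $\int\omega|w|^2\lesssim J$ as soon as $R$ exceeds an absolute constant. Since $\omega\gtrsim1/R$ on $B(x_0,R)$, this gives $\|w\|_X^2\lesssim J$. Finally $\|u-w\|^2\lesssim\int(\mm\nn^2+\ee^2)$ by Lemma \ref{moll}, and $\int\mm\nn^2\lesssim\int\|u\|_{L^2(B(y,8))}^2\,d|\mu|(y)$ by Fubini's theorem.
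\end{proof}

The second estimate bounds the incoming and outgoing amplitudes of $u$ around the origin. For it we smooth each part of the field at a scale that grows with its distance:
\[
\ell(y)=\langle y\rangle^{2/5},\qquad A''(x)=\int k_{\ell(y)}(x-y)\,d\mu(y),\qquad S(x)=\int_0^1A''(tx)\cdot x\,dt .
\]

\begin{proposition}\label{rad}
Let $Y\in C^\infty(\mathbb S^1)$, let $R$ exceed an absolute constant, and let $T\ge2R$. Then
\[
I_R^\pm:=\frac1R\int\chi'(r/R)\,r^{-1/2}e^{\mp ir-iS}\,\overline{Y(\phi)}\,u\,dx
\]
satisfies, with a constant depending also on $Y$,
\[
|I_R^\pm|\lesssim R^{-1/10}\|u\|_X+T^{-1/2}\|u\|+T^{1/2}\|g\|_{L^2(r>R/2)}.
\]
\end{proposition}

\begin{proof}
By \eqref{phase}, $A''-\nabla S=\tau k$, where $\tau(r,\phi)=\int_0^r\curl A''(r',\phi)\,r'dr'$. Write $\tau=\int\tau_y\,d\mu(y)$. Each $\tau_y(r,\cdot)$ vanishes unless $\langle y\rangle\lesssim\langle r\rangle$. It is supported in an arc of length $O(\langle y\rangle^{-3/5})$, and
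\[
|\tau_y|\lesssim\langle y\rangle^{3/5},\qquad|\partial_\phi\tau_y|\lesssim\langle y\rangle^{6/5}.
\]
Minkowski's inequality gives, for $r\ge1$,
\begin{equation}\label{tau}
|\tau|\lesssim r^{3/5},\qquad\|\tau\|_{L^4_\phi}^2+\|\partial_\phi\tau\|_{L^2_\phi}\lesssim r^{9/10}.
\end{equation}
Put $\Pi''=-i\nabla-A''$, $\zeta(r)=\chi(r/T)-\chi(r/R)$ and $U=\zeta\,r^{-1/2}e^{\pm ir+iS}Y$. We have
\[
e^{-iS}\Pi''^2e^{iS}=-\partial_r^2-r^{-1}\partial_r+r^{-2}(-i\partial_\phi-\tau)^2 .
\]
It follows that $|U|+|\Pi''U|\lesssim r^{-1/2}\one_{R\le r\le2T}$ and
\begin{gather*}
(\Pi''^2-1)U=\mp2i\zeta'\,r^{-1/2}e^{\pm ir+iS}Y+\mathcal R,\\
|\mathcal R|\lesssim r^{-5/2}(1+\tau^2+|\partial_\phi\tau|)\one_{r\ge R}.
\end{gather*}
Integration by parts gives the identity
\begin{multline*}
\int w\,\overline{(\Pi''^2-1)U}=\int\overline U\,(\Pi'^2-1)w\\
+\int(A'-A'')\cdot\big(\overline U\,\Pi'w+w\,\overline{\Pi''U}\big).
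\end{multline*}
We estimate its terms using Lemma \ref{moll} and $\nn\lesssim\|u\|_X$.

The first integral on the right is $O(R^{-1/2}\|u\|_X+T^{1/2}\|g\|_{L^2(r>R/2)})$, because $\int\mm\lesssim\|\mu\|$ and $\|U\|\lesssim T^{1/2}$. By \eqref{newt}, the second is at most a multiple of
\[
\|u\|_X\int_{|y|>R/2}\ell(y)|y|^{-1/2}\,d|\mu|(y)\lesssim R^{-1/10}\|u\|_X .
\]
On an annulus $r\approx\varrho$, the $L^2$ norm of $\mathcal R$ is $O(\varrho^{-3/5})$ by \eqref{tau}, and that of $w$ is $O(\varrho^{1/2}\|u\|_X)$. Summing over dyadic $\varrho\ge R$ gives $\int|w\mathcal R|\lesssim R^{-1/10}\|u\|_X$. The part of $\zeta'$ at $r\approx T$ contributes $O(T^{-1/2}\|u\|)$.

The remaining term is a constant multiple of $I_R^\pm$, with $w$ in place of $u$. Exchanging them costs
\[
R^{-1/2}\|u-w\|_{L^2(R<r<2R)}\lesssim R^{-1/2}\big(\|u\|_X+\|g\|_{L^2(r>R/2)}\big).\qedhere
\]
\end{proof}

\section{Proof of the main results}

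By the symmetries above we may assume $\Phi\ge0$ and $\supp\mu\subset B_{1/2}$. The dilation changes the mass and the range of $R$ in \eqref{wt}, but the mass is arbitrary and the range is immaterial by Lemma \ref{wtlem}.

\subsection{The spectral estimate}

\begin{proposition}\label{key}
There is $C$ such that, for all $\lambda\in\R\setminus\{0\}$, $R\ge1/|\lambda|$, $x\in\R^2$ and $u\in\Dom\D$,
\[
\frac1R\int_{B(x,R)}|u|^2\le C\|u\|\,\|(\D-\lambda)u\|.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\lambda>0$. Suppose the estimate fails along a sequence $\lambda_n$. Let $\mu_n$ be the image of $\mu$ under $x\mapsto\lambda_nx$, with potential $A_n$ and operator $\D_n$. After rescaling we have $u_n$ and $g_n=(\D_n-1)u_n$ with
\[
\|u_n\|_X=1,\qquad\|u_n\|\,\|g_n\|\to0 .
\]
As $\|u_n\|\ge1$, also $\|g_n\|\to0$. Put $T_n=\|u_n\|^2/(\|u_n\|\|g_n\|+1/n)$. Then
\begin{equation}\label{Tn}
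T_n\to\infty,\qquad T_n^{-1/2}\|u_n\|+T_n^{1/2}\|g_n\|\to0 .
\end{equation}
Passing to a subsequence, we are in one of three cases.
\begin{enumerate}
\item[I.] $\lambda_n\to\infty$. Fix any $y\in\R^2$, translate so that $y=0$, and put $\mu_\infty=\mu(\{y\})\delta_0$.
\item[II.] $\lambda_n\to\lambda_\infty\in(0,\infty)$. Let $\mu_\infty$ be the dilate of $\mu$ by $\lambda_\infty$.
\item[III.] $\lambda_n\to0$. Put $\mu_\infty=\Phi\delta_0$.
\end{enumerate}
In case I, put $\tilde u_n=u_n$. In cases II and III, put $\tilde u_n=(1-\chi_{R_0})u_n$ with $R_0$ large and fixed. In all cases $\tilde u_n$ satisfies \eqref{hyp} for large $n$, with a fixed $\theta\in(\alpha_*,1)$.

\smallskip
\emph{Step 1: $u_n\to0$ in $L^2_\loc(\R^2)$.} Dominated convergence in the integrals over $\mu$ gives $A_n\to A_\infty$ in $L^s_\loc$ for $s<2$. It also gives $A_n''\to A_\infty''$, and hence $S_n\to S_\infty$, locally uniformly. Let $\Omega=\R^2$ in cases I and II, and $\Omega=\R^2\setminus\{0\}$ in case III. By Lemma \ref{reg}, $u_n$ is bounded in $W^{1,p}_\loc(\Omega)$ for some $p>1$, and so is precompact in $L^q_\loc(\Omega)$ for some $q>2$. Any limit point $\psi$ solves $(\D_0-\sigma\cdot A_\infty)\psi=\psi$ in $\Omega$.

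Let $\Theta$ and $\Phi_\infty$ be as in \eqref{ext} for $\mu_\infty$. For large $r$, and for all $r>0$ in cases I and III, the $l$-th Fourier coefficient $c_l(r)$ of $e^{-i\Theta}\psi$ solves Bessel's equation of order $|l-\Phi_\infty|$. Thus
\[
c_l(r)=r^{-1/2}(c_l^+e^{ir}+c_l^-e^{-ir})+O(r^{-3/2}).
\]
For large $r$ we have $A_\infty''=A_\infty$, so $S_\infty=\Theta+S_*(\phi)$ with $S_*$ smooth. Apply Proposition \ref{rad} to $\tilde u_n$, with $Y=e^{il\phi-iS_*}$, $T=T_n$ and $R$ large. Letting $n\to\infty$ and using \eqref{Tn},
\[
\Big|\frac1R\int\chi'(r/R)\,r^{1/2}e^{\mp ir}c_l(r)\,dr\Big|\le C_lR^{-1/10}.
\]
The left side tends to $|c_l^\pm|$ as $R\to\infty$. Hence every $c_l$ vanishes. So $\psi=0$ in cases I and III, and $\psi=0$ for large $r$ in case II.

In case II the weights $e^{\pm h_n}$ are dilates of $e^{\pm h}$ and converge in $L^2_\loc$. So $\psi$ also solves the equation in the form \eqref{def}, with $h=h_\infty$. Therefore $H=(e^h\psi_1,e^{-h}\bar\psi_2)$ satisfies $|\bar\partial H|\le e^{2|h|}|H|$. Remove the finitely many atoms of modulus at least $1/2$. On the remaining connected set, \eqref{jen} and Lemma \ref{reg} show that, locally, $e^{2|h|}\in L^s$ and $H\in W^{1,s}$ for some $s>2$. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, such a function is locally a continuous invertible matrix times a holomorphic vector. As $H$ vanishes on an open set, $\psi=0$.

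Thus $u_n\to0$ in $L^2_\loc(\Omega)$. In case III the rescaled Lemma \ref{conc} reads
\[
\|u_n\|_{L^2(B_\delta)}\lesssim\|u_n\|_{L^2(B_{2\delta}\setminus B_\delta)}+\|g_n\|,
\]
so the convergence extends across the origin.

\smallskip
\emph{Step 2: the contradiction.} In case I, Proposition \ref{mor} gives, before any translation,
\[
1\lesssim\int\|u_n\|_{L^2(B(\lambda_ny,8))}^2\,d|\mu|(y)+\|u_n\|\|g_n\|+\|g_n\|^2 .
\]
The integrand is at most $8$, and by Step 1 it tends to $0$ for every $y$. This is impossible. In cases II and III, Proposition \ref{mor} applied to $\tilde u_n$ gives, for a fixed $R_1$,
\[
\|u_n\|_X^2\lesssim\|u_n\|_{L^2(B_{R_1})}^2+\|u_n\|\|g_n\|+\|g_n\|^2\to0,
\]
which is again impossible.
\end{proof}

For $\lambda>0$, let $\mathcal E_\lambda$ be the set of $\psi\in L^2_\loc$ such that $\D\psi=\lambda\psi$ and
\[
\mathcal M(x,R):=\frac1R\int_{B(x,R)}|\psi|^2\le1\qquad\text{for all }x\text{ and all }R\ge1/\lambda .
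\]

\begin{lemma}\label{kato}
The spectrum of $\D$ in $\R\setminus\{0\}$ is purely absolutely continuous. Let $W(x)$ and $\omega(\lambda)$ be nonnegative Borel functions such that $\omega(\lambda)\|W\psi\|\le1$ for all $\lambda>0$ and $\psi\in\mathcal E_\lambda$. Then
\[
\|W\omega(|\D|)e^{-it\D}Pf\|_{L^2_tL^2_x}\le C\|f\|,
\]
with $C$ independent of $W$ and $\omega$.
\end{lemma}

\begin{proof}
By truncation, assume that $W$ is bounded with compact support and that $\omega$ is bounded. Let $E$ be the spectral measure of $\D$ and $E_\epsilon=E([\lambda-\epsilon,\lambda+\epsilon])$. Suppose $u_\epsilon=E_\epsilon u_\epsilon$ and $\|u_\epsilon\|^2=1/(C\epsilon)$, with $C$ as in Proposition \ref{key}. Then $u_\epsilon$ obeys the bound defining $\mathcal E_\lambda$, and $(\D-\lambda)u_\epsilon\to0$ as $\epsilon\to0$. By Lemma \ref{reg} the family is precompact in $L^2_\loc$, and its limit points lie in $\mathcal E_\lambda$. Therefore
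\[
\limsup_{\epsilon\to0}\epsilon^{-1}\|E_\epsilon W\|^2\le C\sup_{\psi\in\mathcal E_\lambda}\|W\psi\|^2<\infty .
\]
Conjugation by $\sigma_3$ gives the same bound at $-\lambda$.

For $v\in L^2$, the measure $\|E(\cdot)Wv\|^2$ thus has finite upper density at every point of $\R\setminus\{0\}$. So it is absolutely continuous there, which proves the first claim. Moreover, its density is at most $C\omega(|\lambda|)^{-2}\|v\|^2$. Hence $\mathcal T=W\omega(|\D|)P$ satisfies $\|\mathcal TE(I)\|^2\le C|I|$ for all intervals $I$. By Kato's theorem \cite{Kato}, this implies $\int\|\mathcal Te^{-it\D}f\|^2dt\le2\pi C\|f\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Reduction to $m=0$}
We use the comparison argument of \cite{RS}. On the range of $P$, the positive and negative spectral projections $P_\pm$ of $\D^m$ commute with $|\D|$, and $\D^m=\pm(\D^2+m^2)^{1/2}$ on their ranges. Let $W$ be bounded, let $v\in L^2$, and let $\varrho_\pm(s)\,ds=d\langle E_{|\D|}(s)P_\pm f,Wv\rangle$. Then
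\[
\langle W\V^{1/2}u(t),v\rangle=\sum_\pm\int_0^\infty e^{\mp it\sqrt{s^2+m^2}}\Big(\frac{s}{\sqrt{s^2+m^2}}\Big)^{1/2}\varrho_\pm(s)\,ds .
\]
By Plancherel's theorem and a change of variables, the square of its $L^2_t$ norm is $2\pi\sum_\pm\int|\varrho_\pm|^2ds$. Summing over an orthonormal basis of vectors $v$,
\[
\|W\V^{1/2}u\|_{L^2_tL^2_x}^2=\sum_\pm\|We^{-it|\D|}P_\pm f\|_{L^2_tL^2_x}^2 .
\]
This extends to unbounded $W$ by monotone convergence. So, for every $m$, each estimate in the theorem is equivalent to the same estimate for $e^{-it|\D|}P$. From now on $m=0$.

\subsubsection*{Sufficiency}
Part (i) is immediate from Lemma \ref{kato}. For the other parts let $\psi\in\mathcal E_\lambda$ and $L=1/\lambda$.

For (ii), assume \eqref{flux} and \eqref{wt}. We must show that $\mathcal M(x,R)\lesssim1$ also for $R<L$. By Lemma \ref{wtlem}, $\alpha_*\le1/2$, so there is $r_0\le1$ with $|\mu|(B(x,2r_0))\le4/7$ for all $x$. Lemma \ref{reg}(2), rescaled, gives
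\begin{equation}\label{mono}
\mathcal M(x,R)\lesssim\mathcal M(x,2\varrho)\qquad(R\le2\varrho)
\end{equation}
with $\varrho=\min\{r_0,L\}$. This reduces matters to $1\le R<L$. If $|x|\le8R$, then $B(x,R)\subset B_{9R}$, and we apply Proposition \ref{low} with $\psi'=\psi$ and $b\le1/2$ (or the definition of $\mathcal E_\lambda$, if $9R\ge L$). If $|x|>8R$, take $\varrho=\min\{|x|/8,L\}$. The disc $B(x,2\varrho)$ misses $\supp\mu$, and $h$ has bounded oscillation on it. So \eqref{mono} holds again, and it leads back to the previous cases.

For (iii), choose $b$ with $\max\{\Phi,|\mu(\{0\})|\}<b<1-\gamma$, and $r_0\le1$ with $|\mu|(B_{2r_0})<b$. Lemma \ref{reg}(1) with $q=2/b$ and H\"older's inequality give
\[
\|\psi\|_{L^2(B_R)}\lesssim(R/\varrho)^{1-b}\|\psi\|_{L^2(B_{2\varrho})},\qquad R\le\varrho=\min\{r_0,L\}.
\]
Together with Proposition \ref{low}, this yields $\int_{B_R}|\psi|^2\lesssim L(R/L)^{2-2b}$ for all $R\le L$. Summing over dyadic $R$,
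\[
\lambda^{1-2\gamma}\int|x|^{-2\gamma}|\psi|^2\lesssim\sum_{R\le L}(R/L)^{2-2b-2\gamma}+\sum_{R>L}(R/L)^{1-2\gamma}\lesssim1 .
\]
Lemma \ref{kato} now gives \eqref{pow}.

\subsubsection*{Necessity}
Let $v\ne0$ have compact spectrum in $\R\setminus\{0\}$. Since $[\D,\zeta]=-i\sigma\cdot\nabla\zeta$, the quantity $\int\chi(|x|-R_0-t)|e^{-it\D}v|^2dx$ is nondecreasing for $t\ge0$. Taking $R_0$ large, we get $\||x|^{-\gamma}e^{-it\D}v\|\gtrsim t^{-\gamma}$ for $t\ge1$. So \eqref{pow} forces $\gamma>1/2$.

Suppose now that $\|W|\D|^{1/2-\gamma}e^{-it\D}Pf\|_{L^2_tL^2_x}\lesssim\|f\|$. For \eqref{end} this holds with $\gamma=1/2$, uniformly for $W=R^{-1/2}\one_{B(x,R)}$. Let $v$ have spectrum in $\lambda\le|\D|\le2\lambda$. Sobolev's inequality in time gives $\|Wv\|\lesssim\lambda^\gamma\|v\|$. Summing over dyadic $\lambda$, for any integer $\nu>\gamma$ and any $L>0$,
\begin{equation}\label{test}
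\|WPv\|\lesssim L^{-\gamma}\big(\|Pv\|+L^\nu\|\D^\nu v\|\big),\qquad v\in\Dom\D^\nu .
\end{equation}

\emph{Large scales.} We claim that \eqref{test} with $W=\one_{B_1}$ and $\gamma>0$ implies
\begin{equation}\label{gb}
\gamma\le1-b(\Phi).
\end{equation}
Take $v=\chi_L\zeta_j$ and let $L\to\infty$. As $\D v$ is smooth and supported in $L\le r\le2L$, we have $L^\nu\|\D^\nu v\|\lesssim L^{j+1-\Phi}$. If $\zeta_j\notin\ker\D$, then $\|WPv\|\gtrsim1$ by \eqref{ker}.

For $j=n$ we have $\|v\|\lesssim L^{1-\kappa}$, so $\gamma\le1-\kappa$. If $n\ge1$, take also $j=n-1$. When $\kappa=0$ we get $1\lesssim L^{-\gamma}\sqrt{\log L}$, which is impossible. When $\kappa>0$, put $v'=\zeta_{n-1}-v$. Then $Pv=-Pv'$, so $\|Pv\|\lesssim L^{-\kappa}$. On $B_1$ we have $Pv=(1-P)v'$, and this element of $\ker\D$ has norm at least $c\langle v',\zeta_{n-1}\rangle\gtrsim L^{-2\kappa}$. Hence $L^{-2\kappa}\lesssim L^{-\gamma-\kappa}$, that is, $\gamma\le\kappa$. This proves \eqref{gb}.

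Thus \eqref{end} implies \eqref{flux}. Likewise \eqref{pow} implies $\Phi<1/2$, and then $P=1$. In that case \eqref{test} with $W=|x|^{-\gamma}$ and $v=\chi_L\zeta_0$ gives $\int_1^Lr^{1-2\gamma-2\Phi}dr\lesssim L^{2-2\gamma-2\Phi}$. Therefore $\gamma<1-\Phi$.

\emph{Small scales.} We may now take $\nu=1$. For $|x_0|\le3$ and small $L$, let $v$ be $\chi_L(\cdot-x_0)$ times $(e^{-h},0)$ or $(0,e^h)$. Then
\[
\|v\|+L\|\D v\|\lesssim\|e^{\mp h}\|_{L^2(B(x_0,2L))}.
\]
In the second case $Pv=v$. In the first case, \eqref{ker} gives $|(1-P)v|\lesssim e^{-h}\int_{B(x_0,2L)}e^{-2h}$ on $B(x_0,L)$. So $|Pv|\ge e^{\mp h}/2$ on $B(x_0,L)$ for all $L\le L_0$, with $L_0$ independent of $x_0$. By \eqref{test},
\begin{equation}\label{small}
\int_{B(x_0,L)}W^2e^{\mp2h}\lesssim L^{-2\gamma}\int_{B(x_0,2L)}e^{\mp2h}.
\end{equation}
With $\gamma=1/2$ and $W=r^{-1/2}\one_{B(x_0,r)}$, this is \eqref{wt} for small radii. For $|x_0|>3$, \eqref{wt} is trivial, and Lemma \ref{wtlem} gives it for all $R\le1$. With $x_0=0$ and $W=|x|^{-\gamma}$, rescale \eqref{small} and let $L\to0$. By \eqref{blow} and Fatou's lemma, $|x|^{-2\gamma-2|\mu(\{0\})|}\in L^1(B_1)$. So $\gamma<1-|\mu(\{0\})|$, and the proof is complete.\qed

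\subsection{Proof of Corollary \ref{cor}}

The potential of $\beta_0$ is continuous. Hence $e^{\pm2h}\approx|x-a_j|^{\pm2\alpha_j}$ near $a_j$, and elsewhere $h$ has bounded oscillation on small discs. Moreover,
\[
\frac1r\int_{B(x,r)}|y|^{\pm2\alpha}dy\approx r(|x|+r)^{\pm2\alpha},
\]
and the right side is nondecreasing in $r$ when $|\alpha|\le1/2$. By Lemma \ref{wtlem}, \eqref{wt} holds exactly when all $|\alpha_j|\le1/2$.\qed

\subsection{Proof of Theorem \ref{stri}}

We use the gluing method of Smith and Sogge \cite{SS}, with local gauges as in \cite{YZ}. Our cutoffs depend on the frequency.

The input is the following estimate for one solenoid. Let $\tilde\D$ have flux $|\alpha|\le1/2$, let $p,q,s$ be as in the theorem, and assume $|\alpha|q<2$. If $v$ has spectrum in $\lambda\le|\tilde\D|\le2\lambda$, then
\begin{equation}\label{one}
\|e^{-it\tilde\D}v\|_{L^p_tL^q_x}\lesssim\lambda^s\|v\|.
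\end{equation}
This is classical for $\alpha=0$. Otherwise it is contained in \cite[Theorems 1.2 and 1.3]{CDYZ}, except for the singular angular mode when $|\alpha|=1/2$. In that mode the Bessel functions are $J_{\pm1/2}$. For $\lambda=1$ the solution is therefore bounded by $r^{-1/2}(|F(t+r)|+|F(t-r)|)$, with $\|F\|_{L^2\cap L^\infty}\lesssim\|v\|$. Since $q<4<p$ and $1/p+1/q<1/2$, we have $|r|^{1-q/2}\in L^1(\R)+L^{p/q}(\R)$. Young's inequality then gives \eqref{one}.

Assume $\beta q<2$. Let $\|f\|=1$, with spectrum in $\lambda\le|\D|\le2\lambda$, and put $u=e^{-it\D}f$. We first prove $\|u\|_{L^p_tL^q_x}\lesssim\lambda^s$. Fix a large $\lambda_0$. Define the \emph{core} $\mathcal C$ as $\bigcup_jB(a_j,2/\lambda)$ if $\lambda>\lambda_0$, and as $B_{2\lambda_0/\lambda}$ if $\lambda\le\lambda_0$.

\emph{The core.} For a union $\mathcal C'$ of at most $N$ discs of radius $O(1/\lambda)$,
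\begin{equation}\label{core}
\|u(t)\|_{L^q(\mathcal C)}\lesssim\lambda^{1-2/q}\sum_{l=-1}^1\|(\D/\lambda)^lu(t)\|_{L^2(\mathcal C')}.
\end{equation}
For $\lambda>\lambda_0$ this is Lemma \ref{reg}(1). For $\lambda\le\lambda_0$, that lemma bounds the $L^q$ norm on $B_1$, and on each dyadic annulus $r\approx R\lesssim1/\lambda$, by
\[
R^{2/q-1}\big(\|u\|_{L^2(B_{2R})}+R\|\D u\|_{L^2(B_{2R})}\big).
\]
Apply Proposition \ref{low} with $L\approx1/\lambda$, and sum over $R$ using $b<2/q$. This proves \eqref{core}. The sum in \eqref{core} is $O(1)$ in $L^\infty_t$, and $O(\lambda^{-1/2})$ in $L^2_t$ by Theorem \ref{main}(i). So $\|u\|_{L^p_tL^q(\mathcal C)}\lesssim\lambda^s$.

\emph{Outside the core.} If $\lambda\le\lambda_0$, take the single cutoff $\zeta=1-\chi_{\lambda_0/\lambda}$. If $\lambda>\lambda_0$, take a fixed finite partition of unity whose elements are constant near each $a_j$. We choose each element supported either in $r>1$ or in a disc containing at most one $a_j$, and multiply it by $\prod_j(1-\chi_{1/\lambda}(\cdot-a_j))$.

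Each resulting cutoff $\zeta$ vanishes near the solenoids. On its support, $\D$ is gauge equivalent to a one-solenoid operator $\tilde\D$ of flux $|\alpha|\le\min\{1/2,\beta\}$, where $\alpha$ is congruent modulo $\Z$ to $0$, to some $\alpha_j$, or to $\Phi$. In that gauge,
\[
(i\partial_t-\tilde\D)(\zeta u)=i(\sigma\cdot\nabla\zeta)u .
\]
The right side is a sum of at most two terms $F$. Each is supported in a disc of radius $O(\varrho)$, where $\varrho\gtrsim1/\lambda$, and on its support $|\nabla^l\zeta|\lesssim\varrho^{-l}$ for $l=1,2$.

Put $\|v\|_*=\|v\|+\lambda^{-1}\|\tilde\D v\|$. For $v$ supported away from the solenoids, $\|\D\sigma_jv\|=\|\D v\|$, since both equal $\|(-i\nabla-A)v\|$. Theorem \ref{main}(i) therefore gives $\int\|F\|_*^2\,dt\lesssim\varrho^{-1}$. The dual form of \eqref{end} for $\tilde\D$, applied to $F$ and to $\tilde\D F$, gives
\[
\Big\|\int e^{it\tilde\D}F(t)\,dt\Big\|_*\lesssim\varrho^{1/2}\Big(\int\|F\|_*^2\,dt\Big)^{1/2}.
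\]
Since $0<s<1$, summing \eqref{one} over dyadic frequencies gives $\|e^{-it\tilde\D}v\|_{L^p_tL^q_x}\lesssim\lambda^s\|v\|_*$. Also $\|\zeta f\|_*\lesssim1$. As $p>2$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the time integral to $[0,t]$. Duhamel's formula then yields $\|\zeta u\|_{L^p_tL^q_x}\lesssim\lambda^s$.

\emph{Summation.} Let $f_j$ be the part of a general $f$ with $2^j\le|\D|<2^{j+1}$, and let $u_j=e^{-it\D}f_j$. For small $\delta>0$, the pairs $(1/p\mp\delta,1/q\pm2\delta)$ satisfy all our hypotheses, with regularities $s\mp3\delta$. By H\"older's inequality,
\[
\Big\|\sum_ju_j\Big\|_{L^p_tL^q_x}^2\le\sum_{j,l}\big\||u_j||u_l|\big\|_{L^{p/2}_tL^{q/2}_x}\lesssim\sum_{j,l}2^{-3\delta|j-l|}\,2^{js}\|f_j\|\,2^{ls}\|f_l\|.
\]
This proves \eqref{str}.

\emph{Sharpness.} If \eqref{str} holds, Sobolev's inequality in time gives $\|v\|_{L^q}\lesssim\lambda^{1-2/q}\|v\|$ whenever $v$ has spectrum in $\lambda\le|\D|\le2\lambda$. Hence \eqref{test} holds with $\gamma=1-2/q$ and with $\|Pv\|_{L^q}$ on the left. By \eqref{gb}, $b(\Phi)q\le2$. The small scale test functions at $a_j$ give $|x-a_j|^{-|\alpha_j|}\in L^q_\loc$, so $\alpha_*q<2$. Thus $\beta q\le2$.\qed

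\end{document}
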